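# Vacancy-Suppressed Freezing in an Exactly Solvable Geometrically Frustrated Spin Glass

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Nonmagnetic dilution of (Fe$_{1-p}$Ga$_p$)$_2$TiO$_5$ lowers the spin glass temperature $T_g$ and raises the susceptibility at the transition, so that $d\chi(T_g)/dT_g<0$. The existing theory of this trend is phenomenological and limited to dilute vacancies. Here we prove the trend for a microscopic Hamiltonian, an Ising antiferromagnet on a random network of distorted corner-sharing tetrahedra. We obtain the uniform and spin glass susceptibilities exactly throughout the paramagnetic phase and show that the free energy is singular at $T_g$. When the exchange is at least five times the distortion, corresponding to a frustration parameter $f\gtrsim10$, $T_g$ falls and $\chi(T_g)$ rises at every vacancy concentration up to the percolation threshold. A network of triangles can show the opposite sign, so a large $f$ alone does not imply the trend.

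---

The pseudobrookite Fe$_2$TiO$_5$ is a strongly geometrically frustrated (GF) magnet with an Ising-like spin glass (SG) transition [1, 2]. Li *et al.* [3] found that replacing Fe by Ga reduces $T_g$ from 55 K to 18 K while $\chi(T_g)$ grows. This behavior is opposite to that of conventional SGs. It is shared by the other GF materials in which the ratio of the Weiss temperature to the freezing temperature, $f=\theta_W/T_g$, exceeds about ten [4].

The closest theoretical account is that of Syzranov [5]. It assumes a glass transition in the vacancy-free material, describes it by a Gaussian field theory, and works to first order in the vacancy density. A later review [6] notes that the suppression of $T_g$ still lacks a microscopic description. Moreover, the pseudobrookites are far from the dilute limit. Counting both Ti and Ga, between 33% and 61% of the cation sites in Ref. [3] are nonmagnetic.

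Several ingredients of a microscopic theory are known. Weak exchange disorder can freeze a GF magnet [7], and vacancies release moments whose Curie response can be estimated from individual frustrated units [8, 9]. Glass phases have been studied on tree-like frustrated networks [10, 11] and in diluted spin ice [12]. In Refs. [10, 12], however, dilution creates the glass. To our knowledge, the joint trend of $T_g$ and $\chi(T_g)$ has not been derived from a spin Hamiltonian.

*Summary of results.* We solve the paramagnetic phase of a diluted network of tetrahedra for a broad class of antiferromagnetic couplings and locate its boundary exactly (Theorem 1). For tetragonally distorted tetrahedra we then prove $d\chi(T_g)/dT_g<0$ along the entire transition line (Theorem 2). No replica limit or expansion in the vacancy density is used. The network has mean-field geometry, so these are results about a mechanism rather than a calculation for the pseudobrookite lattice.

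*Model.* Take $n$ tetrahedra and pair their $4n$ corners uniformly at random. Each pair is one site, shared by two tetrahedra as in the pyrochlore lattice. Place spins $s_i=\pm1$ on $N=\lfloor2\rho n\rfloor$ randomly chosen sites, so that $q=1-\rho$ is the vacancy fraction. The Hamiltonian is

$$H=\sum_\alpha H_\alpha,\qquad H_\alpha=\sum_{i<j\in\alpha}J_{ij}s_is_j ,$$

where $H_\alpha$ involves the occupied corners of tetrahedron $\alpha$. The six couplings $J_{ij}\ge0$ are drawn independently for each tetrahedron, from a distribution that has finite support and is invariant under permutations of the corners. We write $E$ for the disorder average and set $k_B=1$.

The occupied corners of a tetrahedron form a cluster of $k\le4$ spins. For an *isolated* cluster, let $z_k$ be the partition function, $L$ the total spin, and $c_{ij}=\langle s_is_j\rangle_0$. Define

$$a_k=(k-1)E\,c_{12}^2,\qquad m_k=E\langle L^2\rangle_0/k=1+(k-1)E\,c_{12},$$

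$$\lambda=\rho^3a_4+3\rho^2q\,a_3+3\rho q^2a_2,\qquad m=\rho^3m_4+3\rho^2q\,m_3+3\rho q^2m_2+q^3. \tag{1}$$

The fraction of clusters of size $k$ tends to $\pi_k=\binom4k\rho^kq^{4-k}$. We put $\phi_0=\sum_k\pi_kE\ln z_k-2\rho\ln2$, which is analytic in $T$. The uniform susceptibility per site is $\chi=\langle(\sum_is_i)^2\rangle/2nT$, and the SG susceptibility is $\chi_{SG}=N^{-1}\sum_{ij}\langle s_is_j\rangle^2$.

**Theorem 1.** Fix $T>0$ and $0\le q<1$, and let $n\to\infty$.

(i) If $\lambda<1$ and $a_3\le\max(1,a_4)$, then $n^{-1}E\ln Z\to\phi_0$ and, in probability,

$$\chi\to\frac{\rho}{T}\,\frac{m}{2-m},\qquad \chi_{SG}\to\frac{1+\lambda}{1-\lambda}. \tag{2}$$

(ii) If $\lambda>1$, then $\limsup n^{-1}E\ln Z<\phi_0$.

In the *tetragonal model*, one randomly chosen pair of opposite bonds in each tetrahedron has strength $J-\delta$, and the other four bonds have strength $J$.

**Theorem 2.** Consider the tetragonal model with $J\ge5\delta>0$. For each $0\le q<2/3$, the equation $\lambda=1$ has a unique solution $T_g(q)$. Equation (2) holds for all $T>T_g$. At $T_g$, $\chi_{SG}$ diverges, $\chi$ stays finite, and the free energy is nonanalytic. With $\chi(T_g)$ defined as the limit from above,

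$$\frac{dT_g}{dq}<0,\qquad\frac{d\chi(T_g)}{dq}>0\qquad(0\le q<2/3).$$

For $q\ge2/3$ there is no transition at $T>0$.

The high-temperature limit of Eq. (2) gives $\theta_W=\rho(6J-2\delta)$, and $J=5\delta$ corresponds to $f\approx10$ at $q=0$.

The condition $\lambda=1$ is the Kesten–Stigum criterion [13]. In general it marks only a local instability of the paramagnet, which another transition may preempt [14]. Its exactness is known for the Ising antiferromagnet on random regular graphs [15]. Theorem 1 establishes it for diluted networks of frustrated units.

*Method.* We condition on the positions of the occupied corners, with cluster fractions tending to $\pi_k$. These $2N$ corners are then paired uniformly. Setting $\psi_\alpha=2^ke^{-H_\alpha/T}/z_\alpha$, we have

$$Z=2^{-N}W\prod_\alpha z_\alpha,\qquad W=2^{-N}\sum_s\prod_\alpha\psi_\alpha .$$

Thus $n^{-1}E\ln W$ measures the departure from $\phi_0$. Note that $|\ln W|=O(n)$.

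We compute moments of $W$ by treating the networks as Feynman diagrams, as in Ref. [16]. Expand each $\psi_\alpha$ in products of its corner spins $\sigma$. The functions $1,\sigma$ are orthonormal, so averaging over the spin at a site contracts its two corners with a Kronecker delta. The same holds for two replicas with the functions $1,\sigma,\sigma',\sigma\sigma'$. Wick's theorem sums over pairings and gives, for $j=1,2$,

$$EW^j=\frac{1}{(2N-1)!!}\int d\gamma(x)\prod_\alpha\Psi_{k(\alpha)}(x),\qquad \Psi_k=E\Big\langle\prod_{i=1}^kX_i\Big\rangle_0 . \tag{3}$$

Here $d\gamma$ is the standard Gaussian measure, $X=x_0+x_1\sigma$ for $j=1$, and $X=x_0+x_1\sigma+x_2\sigma'+x_3\sigma\sigma'$ for $j=2$. The integrand is homogeneous of degree $2N$. Radial integration leaves its average over the unit sphere, multiplied asymptotically by $N^{j-1}\sqrt{\pi N}$.

**Lemma.** On the unit sphere, $\sum_k\pi_k\ln|\Psi_k|\le0$, with equality only at $x=(\pm1,0,\dots)$. This holds at every $T$ for $j=1$, and under the hypotheses of Theorem 1(i) for $j=2$.

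*Proof.* The norm $|x|$ is the root-mean-square value of $X$. Replacing $X$ by $|X|$ cannot decrease any $|\Psi_k|$, and it strictly increases $|\Psi_4|$ if $X$ takes both signs. We may therefore assume $X\ge0$.

Let $j=1$, fix the couplings, and put $u=x_1^2\le1/2$ and $S=\sum_{i<l}c_{il}=(\langle L^2\rangle_0-k)/2$. The two fully aligned states have the highest energy, so their total probability is at most $2^{1-k}$. This gives $S\le0$ for $k\le3$ and $S\le3/4$ for $k=4$. In particular, $m<2$. For $k\le3$ the cluster average is at most $(1-u)^{k/2}$. For $k=4$ it is at most

$$(1-u)^2+Su(1-u)+u^2\le1-\tfrac54u(1-u).$$

Every such cluster therefore satisfies $\langle\prod X_i\rangle_0\le|x|^k$, strictly unless $X$ is constant.

For $j=2$, condition on $\tau_i=\sigma_i\sigma_i'$. The energy becomes $\sum J_{il}(1+\tau_i\tau_l)\sigma_i\sigma_l$. The corners with $\tau=+1$ and those with $\tau=-1$ thus form two independent antiferromagnetic clusters. By the inequality just proved, replacing $X(\sigma,\sigma\tau)$ by its root-mean-square over $\sigma$ can only increase $\Psi_k$.

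The resulting function is $\sqrt{1-u}\pm\tau\sqrt u$ for some $0\le u\le1/2$. Since $\langle\tau_i\tau_l\rangle_0=c_{il}^2$, we obtain

$$\ln\Psi_k\le\tfrac k2(a_k-1)u\quad(k\le3),\qquad\ln\Psi_4\le2(a_4-1)u(1-u).$$

If $a_4\ge1$, the weighted sum is at most $2\rho(\lambda-1)u$. If $a_4<1$, then $a_3\le1$ and every term is nonpositive. In both cases the sum is negative for $u>0$. For $u=0$, the configurations with all $\tau_i$ equal make the replacement a strict increase unless $X$ was already constant. ∎

Near a maximum the integrand of Eq. (3) is, to quadratic order,

$$x_0^{2N}\exp\{N[(m-1)(x_1^2+x_2^2)+\lambda x_3^2]/x_0^2\},$$

with $x_2$ and $x_3$ absent for $j=1$. Laplace's method gives

$$EW\to(2-m)^{-1/2},\qquad EW^2\to(2-m)^{-1}(1-\lambda)^{-1/2}. \tag{4}$$

We will also use an *insertion rule*. Suppose we fix the couplings and some pairings of finitely many clusters, possibly inserting spin variables on them. In Eq. (3) this replaces finitely many factors by a fixed polynomial, which Laplace's method evaluates at $X=1$. The fixed piece therefore contributes, in each replica, its own normalized spin sum with free boundaries. A tree contributes 1. A loop contributes $1+\prod c$, with the product taken around the loop. A path with $s_is_j$ inserted at its ends contributes $t_{ij}$, the product of the $c$'s along the path.

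*Magnetic susceptibility.* To prove Theorem 1(i), we first show that $W$ stays away from zero. We use the following form of small-subgraph conditioning [17]. Suppose that counts $C_i$ converge jointly to independent Poisson variables with means $\mu_i$. Suppose also that, after weighting by $W/EW$, their joint factorial moments converge to those of independent Poisson variables with means $\mu_i(1+d_i)$, where $d_i>-1$. If

$$EW^2/(EW)^2\to\exp\Big(\sum_i\mu_id_i^2\Big)<\infty,$$

then $W/EW$ converges in distribution to an almost surely positive variable.

We classify loops by their length $\ell$ and by $d=\prod c$. Loop counts in a random pairing have independent Poisson limits [18]. Counting the ways to enter and leave each cluster gives $\sum\mu d^2=\lambda^\ell/2\ell$ for the classes of length $\ell$.

By the insertion rule, weighting by $W$ multiplies the contribution of a set of disjoint loops by one factor $1+d$ per loop. Sets of overlapping loops have expected number $O(1/n)$ and bounded weight. Finally, $\exp(\sum_\ell\lambda^\ell/2\ell)=(1-\lambda)^{-1/2}$, in agreement with Eq. (4). Hence $\ln W$ is bounded in probability, and $n^{-1}E\ln Z\to\phi_0$.

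Next we add a source $\exp(tA/\sqrt N)$, where $A$ is the magnetization $M$ of either replica or the overlap $\sum_is_is_i'$. We assign half of each site's source to each of its corners. Write the corresponding component of $x$ as $\xi/\sqrt N$. Its exponent in Eq. (3) becomes

$$-\xi^2+t\xi+t^2/4+b(\xi+t/2)^2+o(1),$$

where $b=m-1$ for a magnetization and $b=\lambda$ for the overlap. The components decouple, so each source multiplies Eq. (4) by

$$\exp\Big[\frac{t^2}{2}\,\frac{1+b}{1-b}\Big]. \tag{5}$$

Let $W_t=W\langle e^{tM/\sqrt N}\rangle$. Equation (5) implies

$$E\big[W_t-We^{t^2m/(4-2m)}\big]^2\to0 .$$

Since $W$ stays away from zero, $\langle e^{tM/\sqrt N}\rangle\to e^{t^2m/(4-2m)}$ in probability for every real $t$. Convergence of moment generating functions implies convergence of second moments, which proves the formula for $\chi$.

For the overlap, Eq. (5) gives $E[W^2\chi_{SG}]/EW^2\to(1+\lambda)/(1-\lambda)$. Let $\chi_r$ be the part of $\chi_{SG}$ that comes from pairs at most $r$ clusters apart. For these pairs the insertion rule gives

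$$E\Big[\frac{W^2}{N}\sum(\langle s_is_j\rangle-t_{ij})^2\Big]\to0 .$$

It follows that $\chi_r\to1+2\lambda+\dots+2\lambda^r$ in probability. The insertion rule gives the same limit for its $W^2$-weighted mean. The remainder $\chi_{SG}-\chi_r$ is nonnegative, and its limiting weighted mean vanishes as $r\to\infty$. Markov's inequality completes the proof of (i). ∎

*Glass transition.* To prove Theorem 1(ii), we show that for $\lambda>1$ typical networks carry an exponentially small share of $EW$. Let $P$ be the original distribution. Let $P^*$ be the joint distribution of network and spins obtained by weighting with $\prod_\alpha\psi_\alpha$, so that networks are weighted by $W/EW$. Comparison with this "planted" distribution follows Refs. [14, 15], and the use of a few revealed spins follows Ref. [19].

Call the size, couplings and corner spins of a cluster its type. Under $P^*$, the frequency of each type is exponentially concentrated at its value $\nu$ for independent isolated clusters. To see this, give that type an extra weight $e^t$ in Eq. (3) with $j=1$. By the Lemma, the maximal exponent becomes $t\nu+o(t)$, and Chernoff's bound applies.

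Given the types, the up corners are paired uniformly among themselves, and so are the down corners. Neighborhoods under $P^*$ therefore converge to a tree. In this tree each new cluster has its isolated Gibbs distribution, conditioned on the spin through which it is entered. Given the tree and its couplings, the mean of $s_is_j$ is $t_{ij}$.

Choose $\eta>0$ such that $\Lambda=(1-\eta)\lambda>1$. Select $N_t=\lfloor\eta N\rfloor$ occupied sites at random as test sites, and cut each into its two corners. Select a fraction $\zeta$ of the remaining occupied sites as seeds. For an assignment $\omega$ of signs to the seeds and a test corner $h$, define

$$V_h=\sum_jt_{hj}\,\omega_j .$$

The sum runs over seeds at distance $r$ from $h$ in the cut network. We set $V_h=0$ if that neighborhood contains a loop.

Under $P^*$, with $\omega$ equal to the actual spins, the limiting tree gives

$$E^*[s_hV_h]=\mu\equiv\zeta\Lambda^r,\qquad E^*V_h^2\le\mu+6\sum_{d=0}^{r-1}\Lambda^d(\zeta\Lambda^{r-d-1})^2 .$$

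The last sum accounts for pairs of paths that separate after $d$ clusters. Choose $r$ so that $\mu\ge1$. Then

$$E^*(V_h/\mu)^2\le B\equiv1+\frac{6}{\Lambda(\Lambda-1)} .$$

Let $u_h$ be $V_h/2B\mu$ clipped to $[-1,1]$. Clipping removes at most $B/(2B)^2$ from its correlation with $s_h$, so $E^*[s_hu_h]\ge\kappa\equiv1/4B$. The bound $\kappa$ does not depend on $\zeta$. By symmetry, $E^*u_h=0$.

Now consider

$$Y(\omega)=\sum_{\text{test sites }(h,h')}u_hu_{h'}-\frac{1}{4N_t}\Big(\sum_hu_h\Big)^2$$

and the event $\mathcal A=\{\max_\omega Y(\omega)\le\kappa^2N_t/2\}$. We use the Azuma–Hoeffding inequality for pairings [18]. If exchanging the partners of two pairs changes a function of $N'$ uniformly random pairs by at most $C$, then a deviation $\Delta$ from its mean has probability at most $2\exp(-\Delta^2/2N'C^2)$. An analogous bound holds for uniformly random subsets.

Under $P$, given the cut network, the test corners are paired uniformly. Each $Y(\omega)$ then has mean $O(1)$, and $C=4$. There are at most $2^{\zeta N}$ assignments $\omega$, so a union bound gives $P(\mathcal A)\to1$ once $\zeta$ is small enough.

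Under $P^*$, the two sides of a test site are asymptotically independent given its spin. For the actual spins, the mean of $Y$ is therefore at least $(\kappa^2-o(1))N_t$. Conditioning on type frequencies sufficiently close to their limits changes this by an arbitrarily small multiple of $N_t$. Since $r$ is fixed, $Y$ has bounded differences in the pairings and in the selected subsets. Hence $P^*(\mathcal A)\le e^{-cn}$ for some $c>0$.

We conclude that $E[W1_{\mathcal A}]=EW\,P^*(\mathcal A)=O(e^{-cn})$. By Markov's inequality, $W\le e^{-cn/2}$ with probability tending to one. Together with $|\ln W|=O(n)$, this proves (ii). ∎

*Dilution and the glass temperature.* For any distribution of couplings, Eq. (1) gives

$$\rho\,\partial_q\lambda=3(\rho^2a_3+2\rho q\,a_2-\lambda). \tag{6}$$

Suppose that $\lambda=1$ and $a_3<a_4$. Then $\rho^2(1+2q)a_3<1-3\rho q^2a_2$, so that

$$\rho^2a_3+2\rho q\,a_2<\frac{1+\rho q(2+q)a_2}{1+2q}\le1 .$$

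Thus $\partial_q\lambda<0$. Vacancies oppose freezing whenever an intact tetrahedron transmits glassy correlations better than a triangle.

We now turn to the tetragonal model. Put $y=2\delta/T$, $v=e^{-y}$, and $g=e^{-2J/T}=v^R$, where $R=J/\delta\ge5$. Let $D_4=1+2v^2+4gv+g^4$ and $D_3=1+2v+g^2$. Enumerating the cluster states gives

$$a_4=\frac{(1-2v^2+g^4)^2+2(1-g^4)^2}{D_4^2},\qquad m_4=\frac{4(gv+g^4)}{D_4},$$

$$a_3=\frac23\,\frac{(1-2v+g^2)^2+2(1-g^2)^2}{D_3^2},\qquad m_3=\frac13+\frac{8g^2}{3D_3},$$

$$a_2=\frac13\Big(\frac{v-g}{v+g}\Big)^2+\frac23\Big(\frac{1-g}{1+g}\Big)^2,\qquad m_2=\frac{2g}{3(v+g)}+\frac{4g}{3(1+g)} .$$

Setting $g=0$ increases $a_4$ and $a_3$, so

$$a_4<K(v^2),\qquad a_3<\tfrac23K(v),\qquad K(w)=\frac{(1-2w)^2+2}{(1+2w)^2}. \tag{7}$$

The function $K$ decreases on $(0,1)$, and $K(1/4)=1$. For $v\ge1/2$, every $a_k$ is therefore less than 1, and so is $\lambda$.

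For $v<1/2$, each quantity that is squared in a numerator is positive and decreases with $v$, while the denominators increase. Hence $\partial_y\lambda>0$. Comparing numerators and denominators term by term also gives $a_3<\frac23a_4$. Finally, $\lambda\to3\rho$ as $T\to0$.

It follows that $\lambda=1$ has one solution for $q<2/3$ and none otherwise. Theorem 1(i) applies above that solution and Theorem 1(ii) applies below it. The free energy thus agrees with an analytic function on one side of $T_g$ and differs from it on the other. Since $\partial_q\lambda<0$ on the transition line, $y'\equiv dy/dq>0$ there, which means $dT_g/dq<0$.

*Susceptibility at the transition.* By Eq. (2), along the transition line

$$\rho m(2-m)\frac{d\ln\chi(T_g)}{dq}=G+\rho y'F, \tag{8}$$

$$G=2\partial_q(\rho m)+m^2,\qquad F=\frac{m(2-m)}{y}+2\partial_ym .$$

Let $m_0=\rho^2q+q^3$ and $\tilde m_3=m_3-1/3$. Then $m_0\le m\le1$, and

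$$G\ge2(1-2q)^3+m_0^2-8\rho^3m_4+6\rho^2(1-4q)\tilde m_3+12\rho q(1-2q)m_2. \tag{9}$$

For $v\le1/2$ and $R\ge5$,

$$m_4\le\frac{4(v^6+v^{20})}{1+2v^2},\qquad\tilde m_3\le\frac{8v^{10}}{3(1+2v)},\qquad m_2\le\frac{2v^4+4v^5}{3}.$$

Upper bounds on $-\partial_ym_k$ follow by replacing each $v^j$ in these numerators by $jv^j$. All of these bounds increase with $v$, also after multiplication by $y$. Their values are at most:

| | $m_4$ | $\tilde m_3$ | $m_2$ | $-\partial_ym_4$ | $-\partial_ym_3$ | $-\partial_ym_2$ |
|---|---|---|---|---|---|---|
| $v\le0.5$ | 0.042 | 0.0014 | 0.084 | 0.251 | 0.0131 | 0.375 |
| $v\le0.44$ | 0.021 | 0.0004 | 0.047 | 0.126 | 0.004 | 0.21 |

At $q=1/8$, Eq. (7) gives $\lambda<0.98$ for $v=0.44$, whereas $\lambda\ge\rho^3a_4>1.009$ for $v=3/8$. On the transition line we therefore have $v<0.44$ for $q\ge1/8$, and $3/8<v<1/2$ for $q\le1/8$.

Consider first $1/8\le q<2/3$. Using $\ln(1/0.44)<0.821$, the table gives

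$$yF\ge m_0(2-m_0)-1.04\rho q^2-0.208\rho^3-0.003 .$$

The right side exceeds 0.02 at $q=1/8$. It increases with $q$, because $m_0'\ge1/3$, $m_0\le10/27$, and $(\rho q^2)'\le1/3$. Hence $F>0$.

The $\tilde m_3$ term in Eq. (9) is at least $-0.0006$. For $q\le1/2$, put $z=1-2q$, so that $m_0\ge(1-z)/4$. Then

$$G\ge0.04-0.19z+1.97z^3>0 .$$

For $q\ge1/2$, put $z=2q-1\le1/3$, so that $m_0=(1+z)(1+z^2)/4$. The first two terms of Eq. (9) sum to at least $(1+2z+3z^2-28z^3)/16>0.06$. The other terms subtract at most $0.021(1-z)^3+0.141z+0.0006<0.054$. Thus $G>0$, and Eq. (8) is positive.

Now let $q\le1/8$. On the transition line $a_4\ge1$ and $a_3\ge0.33$. Differentiating $a_4$ and discarding positive terms gives

$$\partial_ya_4\ge\frac{8v^2}{D_4}\Big(a_4+\frac{1-2v^2}{D_4}\Big)\ge0.87\times1.31 .$$

With Eq. (6), this yields

$$0<\rho y'\le\frac{3(1-\rho^2a_3)}{\rho^3\,\partial_ya_4}<3 .$$

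Put $w=q/\rho\le1/7$. In this range $\rho^3w\le m\le0.145$ and $y<0.981$. The first row of the table then gives

$$G/\rho^3\ge2(1-w)^3-0.336>0,\qquad F/\rho^3\ge-0.502+1.48w .$$

If $F\ge0$, Eq. (8) is positive. Otherwise it is at least

$$G+3F\ge\rho^3(0.158-1.56w+5.7w^2),$$

which is positive because the quadratic has no real root. This completes the proof of Theorem 2. ∎

*Discussion.* The mechanism is clearest for $J/\delta\to\infty$, where the transition line and the susceptibility become

$$\rho^3K(v^2)+2\rho^2qK(v)+3\rho q^2=1,\qquad T\chi=\frac{\rho q(\rho^2+q^2)}{2-q(\rho^2+q^2)} . \tag{10}$$

An intact tetrahedron has no net moment, and the distortion splits its ground states by $4\delta$. A vacancy leaves a triangle, which has a net moment, a splitting of only $2\delta$, and one fewer neighbor. The same defect therefore strengthens the uniform response and weakens the propagation of glassy correlations.

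For small $q$, Eq. (10) gives $T\chi\simeq q/2$ and

$$T_g\simeq\frac{2\delta}{\ln2}\Big(1-\frac{9q}{8\ln2}\Big).$$

This fixes, for the present model, the coefficients that are phenomenological in Ref. [5]. The intercept is independent of $J$ and plays the role of the hidden energy scale of Ref. [4]. Here it is set by the distortion, as in Ref. [7]. For $\delta=0$ one has $a_4\le1/3$ and $a_3\le2/9$, so Theorem 1 shows that vacancies alone never freeze this network at $T>0$.

A large $f$ is not sufficient for the trend. The proof of Theorem 1 also applies to corner-sharing triangles, with $k=3$ supplying the strict inequalities in the Lemma. With one weak bond per triangle and $J/\delta\to\infty$, we have $\lambda=\frac23\rho^2K(v)+2\rho q$ and $m=\rho^2/3+q^2$. On the transition line $\rho\,\partial_q\lambda=-2q$, so $T_g$ falls quadratically at small $q$. Meanwhile $d\ln\chi(T_g)/dq=-17/5$ at $q=0$. This network therefore has the conventional sign, $d\chi(T_g)/dT_g>0$, at small $q>0$, although $f\to\infty$. Its intact units already carry a moment, and vacancies remove it.

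In (Fe$_{1-p}$Ga$_p$)$_2$TiO$_5$ the nonmagnetic fraction is $q=(1+2p)/3$. The susceptibility samples of Ref. [3] have $q=0.33$, 0.41 and 0.61, all within the range of Theorem 2. Equation (10) gives transition temperatures in the ratio $1:0.86:0.43$, compared with the measured $1:0.49:0.33$, so the agreement is qualitative. The model omits vector spins and the short loops of a three-dimensional lattice. It does not address the surfboard-shaped correlations [2] or the $T^2$ specific heat [3], and we have not determined the structure of the state below $T_g$.

In summary, we have derived the anomalous dilution trend of GF spin glasses from a microscopic Hamiltonian. For a strongly frustrated random network of tetrahedra, $T_g$ and $\chi(T_g)$ are given by exact equations, and $d\chi(T_g)/dT_g<0$ holds from the vacancy-free limit to the percolation threshold.
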